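\documentclass[10pt, twocolumn, pre, aps]{revtex4-1}
\usepackage{amsmath, amssymb}
\begin{document}

\title{Exact Bond-State Densities of $q$-State Potts Models:\\
Interface Density Reentrance on Square, Cubic, and Hierarchical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All nearest-neighbor bond-state densities of the square-lattice Potts model are obtained exactly in the coexisting phases at its first-order transition, for every $q>4$. The known energy and magnetization leave one density undetermined, which is found by solving a difference equation. The interface density is proved to jump upward on entering the ordered phase. With recently established exponents for $q=3,4$, it follows that this density is reentrant on the square lattice for every $q\geq3$. Reentrance is also proved for large $q$ on the cubic and all hypercubic lattices, where the relative jump is asymptotic to $d(d-1)q^{4/d-3}$, and for every $q\geq3$ on the Migdal-Kadanoff hierarchical lattices of every dimension. One reentrance reported for the four-state clock model is shown to be absent on Euclidean lattices.
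\end{abstract}
\maketitle

\section{Introduction: Complete Densities beyond the Migdal-Kadanoff Approximation}

The energy and the magnetization do not exhaust the nearest-neighbor thermodynamics of a Potts model. When symmetry is broken in favor of a state $a$, there is a third independent quantity, the density $U_{ab}$ of bonds joining $a$ to another state $b$. Artun and Berker \cite{AB} calculated it numerically, for a selection of $q$, on the hierarchical lattice \cite{BO} that realizes the Migdal-Kadanoff approximation in $d=3$. They found it reentrant: on cooling into the ordered phase, it rises before falling to zero. That approximation misses first-order transitions, so it does not decide whether the effect occurs on Euclidean lattices.

On the square lattice with $q>4$, the latent heat and the magnetization jump were derived by Baxter \cite{Bax73,Bax82} and recently proved by D'Alimonte \cite{DA}. These give two of the three quantities. We know of no earlier calculation of the third, and of no proof of the reentrance on any lattice.

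Here the third quantity is calculated exactly, and reentrance is established on the square lattice for all $q\geq3$ (Sec.~III). It is then proved on the cubic lattice for large $q$ (Sec.~IV) and on the hierarchical lattices for all $q\geq3$ (Sec.~V). Clock models are considered in Sec.~VI.

\section{Potts Models and Their Cluster Densities}

\subsection{The Four Bond-State Densities}

The Hamiltonian is
\begin{equation}
-\beta{\cal H}=J\sum_{\langle ij\rangle}\delta(s_i,s_j),
\end{equation}
with $q$ states per site. We take the infinite-volume limit with all boundary spins in state $a$. For distinct states $a,b,c$, let $U_{aa},U_{ab},U_{bb},U_{bc}$ be the probabilities that a given bond carries the indicated ordered pair.

We use standard facts about the random-cluster representation \cite{Grimmett}. A configuration of occupied bonds has weight $v^{\#\rm bonds}q^{\#\rm clusters}$, with $v=e^J-1$ and wired boundary conditions. The infinite cluster, which is unique when it exists, receives state $a$. The finite clusters receive independent uniform states. For neighbors $i,j$, define
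\begin{equation}
\begin{gathered}
m=\Pr(i\leftrightarrow\infty),\qquad D=\Pr(i\nleftrightarrow j),\\
A=\Pr(i\leftrightarrow\infty,\ j\nleftrightarrow\infty).
\end{gathered}
\end{equation}
Thus $m$ is the order parameter, and the density of unlike pairs is $(1-1/q)D$. Coloring the clusters gives
\begin{equation}\label{U}
\begin{aligned}
U_{ab}&=[D+(q-2)A]/q^2,\\
U_{bc}&=[D-2A]/q^2,\\
U_{aa}&=[1+(q-1)m]/q-(q-1)U_{ab},\\
U_{bb}&=(1-m)/q-U_{ab}-(q-2)U_{bc}.
\end{aligned}
\end{equation}

\subsection{The Criterion for Reentrance}

For $J<J_c$ we have $m=A=0$, and $U_{ab}=D/q^2$ is nonincreasing in $J$. Its limit as $J\uparrow J_c$ is $U_{ab}^{\rm dis}=D^{\rm dis}/q^2$, where $D^{\rm dis}$ is evaluated at $J_c$ with free boundary conditions. Also, $U_{ab}\to0$ as $J\to\infty$. We therefore call $U_{ab}$ \emph{reentrant} if
\begin{equation}\label{crit}
U_{ab}(J)>U_{ab}^{\rm dis}\quad\text{for all $J$ slightly above }J_c .
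\end{equation}
For $q=2$ this is impossible, since $U_{ab}=D/4$.

The quantities $m$, $m-A$, and $1-D$ are decreasing limits of finite-volume probabilities that are continuous and increasing in $J$. They are therefore right-continuous. At a first-order transition, Eq.~(\ref{crit}) thus follows from $U_{ab}^{\rm ord}>U_{ab}^{\rm dis}$, where ``ord'' denotes the ordered phase at $J_c$.

\section{Results: Square Lattice}

\subsection{Cluster Tree and Height Symmetry}

Let $q>4$. The transition is at $v=\sqrt q$ \cite{BDC} and is first order \cite{DGHMT,RS}. In Secs.~III\,A--D we work at this point, with
\begin{equation}
\begin{gathered}
\sqrt q=r+r^{-1},\qquad r=e^\lambda>1,\\
\kappa=\frac{\sqrt q}{1+\sqrt q},\qquad Q=q+\sqrt q-2,\\
C_x=\cosh(x\lambda),\qquad w_k=C_{2k+1}/C_1 .
\end{gathered}
\end{equation}
Note that $1=w_0<w_1<\cdots$.

Drawing a dual bond across each unoccupied bond groups the faces into dual clusters. In the ordered phase there is one infinite cluster, and all dual clusters are finite. Call a cluster and a dual cluster adjacent if a site of the first is a corner of a face of the second. This adjacency defines a tree, which we root at the infinite cluster. The depth $N$ of a site or face is the distance of its cluster from the root. It is even for sites and odd for faces.

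Give the root height $h=0$. Give every other cluster or dual cluster the height of its parent plus an independent step $\pm1$, taken with probability $r^{\pm1}/\sqrt q$. This is the Baxter-Kelland-Wu coupling to the six-vertex model \cite{BKW}. We need one theorem about it, due to Glazman and Peled \cite{GP} and stated in this form as Theorem A and Proposition 2.1 of Ref.~\cite{DA}:

\emph{The law of the heights is invariant under $h\to1-h$ combined with a reflection that exchanges a bond with its dual bond, and hence sites with faces.}

Fix such a bond $ij$, with adjoining faces $f,g$. At depth $N$, the mean of $z^h$ is $w(z)^N$, where
\begin{equation}
w(z)=\frac{rz+(rz)^{-1}}{\sqrt q},\qquad w(1/z)=w(z/r^2).
\end{equation}
Let $G(w)=\langle w^{N(i)}\rangle+\langle w^{N(f)}\rangle$, and write $G(w(z))=\sum_hp_hz^h$. The step probabilities give $p_h=r^{2h}p_{-h}$, and the theorem gives $p_h=p_{1-h}$. Hence $p_h=p_0r^{-h(h-1)}$. This argument is D'Alimonte's \cite{DA}; the Gaussian law itself goes back to Forrester \cite{Forrester}.

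The series for $G$ has nonnegative coefficients and converges for every $z>0$, so $G$ is entire in $w$. Jacobi's triple product and $G(1)=2$ give
\begin{equation}\label{G}
G(w)=2\prod_{k\geq0}\frac{w+w_k}{1+w_k}.
\end{equation}
Two values will be needed:
\begin{equation}\label{mP}
\begin{aligned}
m&=G(0)=\prod_{k\geq1}\frac{w_k}{w_k+1},\\
P&\equiv G'(-1)=\prod_{k\geq1}\frac{w_k-1}{w_k+1}.
\end{aligned}
\end{equation}

\subsection{Difference Equation for the Bond Densities}

We now apply the symmetry to the joint law of the four heights around the bond.

Condition on all bonds other than $ij$. By planarity, exactly one of the pairs $\{i,j\}$ and $\{f,g\}$ is connected without using $ij$ or its dual. In the first case, $ij$ is occupied with probability $v/(1+v)=\kappa$. In the second, it is unoccupied with probability $q/(q+v)=\kappa$. In either case, therefore, the other pair is left disconnected with probability $\kappa$. We then call the bond \emph{split}.

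A split bond touches three vertices of the tree. The \emph{middle} cluster contains the connected pair, and it is adjacent to two \emph{side} clusters. Since it has at most one parent, there are two types:
\begin{itemize}
\item[$X$:] The middle cluster has depth $\ell$, and both sides have depth $\ell+1$.
\item[$Y$:] The middle cluster has depth $\ell+1$, and the sides have depths $\ell$ and $\ell+2$.
\end{itemize}
If the bond is not split, the two sides merge and the rest of the tree is unchanged. For both types, the two remaining clusters then have depths $\ell$ and $\ell+1$.

The type and $\ell$ depend only on the bonds other than $ij$. Let $X_\ell$ and $Y_\ell$ be their probabilities, with generating functions $X(w)=\sum_\ell X_\ell w^\ell$ and $Y(w)=\sum_\ell Y_\ell w^\ell$. Exactly one of $i,j$ is in the infinite cluster if and only if the bond is split, of type $Y$, with $\ell=0$. Thus
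\begin{equation}\label{AY}
2A=\kappa Y(0).
\end{equation}

Now sum $w^N$ over $i,j,f,g$. The result is $w^\ell(1+w)^2$ for a split bond of type $Y$, and $2w^\ell(1+w)$ in all other cases. Averaging gives
\begin{equation}\label{GXY}
\frac{2G}{1+w}=2X+(2-\kappa+\kappa w)Y .
\end{equation}
All coefficients here are nonnegative, so $X$ and $Y$ are also entire.

A second relation comes from
\begin{multline}
S(z)=\langle z^{h(f)};\,h(i)\neq h(j)\rangle\\
+\langle z^{h(i)};\,h(f)\neq h(g)\rangle ,
\end{multline}
where each average is restricted to the indicated event. These events require a split bond whose sides have different heights, and the exponent of $z$ is then the middle height. For type $X$, the two steps must be opposite, which has probability $2/q$. For type $Y$, they must both be $+1$ or both be $-1$, with probabilities $r^{\pm2}/q$. Therefore, with $w=w(z)$,
\begin{equation}\label{S}
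\begin{aligned}
\frac q\kappa S(z)&=2X+(r^2z+r^{-2}z^{-1})Y\\
&=\frac{2G}{1+w}+B(z)Y,
\end{aligned}
\end{equation}
where Eq.~(\ref{GXY}) was used and
\begin{equation}\label{B}
\begin{aligned}
B(z)&=r^2z+r^{-2}z^{-1}-2+\kappa-\kappa w(z)\\
&=\frac{r+1}{r^2+r+1}\,\frac{(r^2z-1)(r^3z-1)}{r^2z}.
\end{aligned}
\end{equation}

The height symmetry gives $S(z)=zS(1/z)$, and likewise $G(w(z))=zG(w(1/z))$. The ratio $S/G$ is thus invariant under $z\to1/z$. For $F=Y/G$, this reads
\begin{multline}\label{diff}
B(z)F(w(z))-B(1/z)F(w(z/r^2))\\
=\frac{2}{1+w(z/r^2)}-\frac{2}{1+w(z)} .
\end{multline}
Difference equations for correlations are familiar from the vertex-operator method \cite{JMN}, where a spectral parameter is shifted. Here the shifted variable is conjugate to the height, and the required analyticity has been proved.

\subsection{Solution of the Difference Equation}

By Eq.~(\ref{G}), $F$ is meromorphic, with at most simple poles at $w=-w_k$. Denote the residues by $\gamma_k$. In the variable $z$, these poles lie at $z=-r^{2k}$, $k\in\mathbb Z$.

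We first bound $F$ at infinity. Let $M_k$ be the maximum of $|F(w(z))|$ on the circle $|z|=r^{2k-1}$. As $z\to\infty$, we have $B(1/z)/B(z)\to r^{-5}$, while the right side of Eq.~(\ref{diff}) divided by $B(z)$ is $O(z^{-2})$. Hence
\begin{equation}
M_{k+1}\leq[r^{-5}+o(1)]M_k+O(r^{-4k}),
\end{equation}
so that $M_k=O(r^{-4k})$. The circles map to ellipses exhausting the $w$ plane, and on them $F=O(|w|^{-2})$. Cauchy's theorem then gives
\begin{equation}\label{ML}
F(w)=\sum_{k\geq0}\frac{\gamma_k}{w+w_k},\qquad\sum_{k\geq0}\gamma_k=0 .
\end{equation}

Next we find the residues. For $k\geq2$, the right side of Eq.~(\ref{diff}) is regular at $z=-r^{2k}$, so the two poles on the left must cancel. At this point $zw'(z)=-2\sinh[(2k+1)\lambda]/\sqrt q$. Furthermore, for every integer $k$, $B(-r^{2k})$ is a fixed constant times $C_{k+1}C_{k+3/2}$. The cancellation therefore requires
\begin{equation}
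\frac{\gamma_k\,C_{k+1}C_{k+3/2}}{\sinh[(2k+1)\lambda]}
=\frac{\gamma_{k-1}\,C_{k-1}C_{k-3/2}}{\sinh[(2k-1)\lambda]} .
\end{equation}
It follows that, for $k\geq1$,
\begin{equation}
\gamma_k\propto\frac{\sinh[(2k+1)\lambda]}{C_{k-1/2}C_kC_{k+1/2}C_{k+1}C_{k+3/2}} .
\end{equation}
Because
\[
C_{k+1}C_{k+3/2}-C_{k-1/2}C_k=\sinh[(2k+1)\lambda]\sinh\tfrac{3\lambda}2,
\]
this is proportional to $\tau_k-\tau_{k+1}$, where
\begin{equation}\label{tau}
\tau_k=\frac{C_{1/2}\,C_1\,C_{3/2}}{C_{k-1/2}\,C_k\,C_{k+1/2}}
\end{equation}
decreases from $\tau_1=1$ to zero. The sum rule in Eq.~(\ref{ML}) now fixes
\begin{equation}\label{gk}
\gamma_k=-\gamma_0(\tau_k-\tau_{k+1}),\qquad k\geq1 .
\end{equation}

Finally, $S(z)=zS(1/z)$ forces $S(-1)=0$. Since $w(-1)=-1$ and $B(-1)=2\kappa-q=-\kappa Q$, Eq.~(\ref{S}) gives
\begin{equation}\label{g0}
Y(-1)=\frac{2P}{\kappa Q},\qquad\gamma_0=\frac{Y(-1)}{P}=\frac2{\kappa Q}.
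\end{equation}
This determines $F$ completely.

\subsection{Exact Densities and the Upward Jump}

Equation (\ref{AY}) gives $A=\kappa mF(0)/2$, which is now known.

For $D$, note that $i\nleftrightarrow j$ exactly when the bond is split and the middle cluster has odd depth. By self-duality, $D^{\rm dis}$ is the probability that $f$ and $g$ are disconnected, which is the same event with even depth. Hence
\[
D^{\rm ord,dis}=\tfrac\kappa2\{1\mp[X(-1)-Y(-1)]\}.
\]
By Eqs.~(\ref{GXY}) and (\ref{g0}),
\[
X(-1)-Y(-1)=P-(2-\kappa)Y(-1)=\frac{(q-4)P}{\kappa Q}.
\]
We have obtained the following.

\medskip\noindent\textbf{Result 1.} \emph{For every $q>4$, the bond-state densities of the ordered phase at $J_c$ are given by Eqs.~(\ref{U}), (\ref{mP}), (\ref{tau}), and}
\begin{gather}
A=\frac mQ\left[1-\sum_{k\geq1}\frac{\tau_k-\tau_{k+1}}{w_k}\right],\label{A}\\
D^{\rm ord,dis}=\frac\kappa2\mp\frac{(q-4)P}{2Q}.\label{D}
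\end{gather}
\emph{Those of the disordered phase follow from Eq.~(\ref{U}) with $m=A=0$ and $D=D^{\rm dis}$.}
\medskip

The values of $m$ and $D$ agree with Refs.~\cite{Bax73,Bax82,DA}, since $P=\coth\lambda\prod_{k\geq1}\tanh^2(k\lambda)$. Equation (\ref{A}) is the new quantity.

The numbers $\tau_k-\tau_{k+1}$ are positive and sum to one, so the sum in Eq.~(\ref{A}) is less than $1/w_1$. Comparing the two products in Eq.~(\ref{mP}) factor by factor,
\begin{equation}
QA>m\,\frac{w_1-1}{w_1}>P .
\end{equation}
The jump of the interface density therefore satisfies
\begin{equation}\label{jump}
U_{ab}^{\rm ord}-U_{ab}^{\rm dis}
=\frac{(q-2)QA-(q-4)P}{q^2Q}>\frac{2P}{q^2Q}>0 .
\end{equation}
This proves reentrance for every $q>4$.

The bound is asymptotically sharp. As $q\to\infty$, we have $w_1=q-3$, $w_2\sim q^2$, and $\tau_2\sim q^{-3/2}$. Hence $QA=P[1+O(q^{-2})]$, and
\begin{equation}\label{twoq}
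U_{ab}^{\rm ord}/U_{ab}^{\rm dis}=1+2/q+O(q^{-3/2}).
\end{equation}

\subsection{The Continuous Transitions at $q=3$ and $4$}

For $q=3,4$ the transition is continuous \cite{DST}. As $\Delta=J-J_c\downarrow0$, the order parameter is $m=\Delta^{\beta+o(1)}$ and the specific heat is $\Delta^{-\alpha+o(1)}$. The exponents are $(\alpha,\beta)=(1/3,1/9)$ for $q=3$ (Corollaries 1.2 and 1.3 of Ref.~\cite{Pei}) and $(2/3,1/12)$ for $q=4$ (Theorem 1.1 of Ref.~\cite{Chen}). These two references are recent preprints, built on the scaling relations of Ref.~\cite{DM} and on recent scaling-limit theorems. We use them only in this subsection.

If $j\leftrightarrow\infty$, some neighbor of $j$ is connected to infinity avoiding $j$. A given neighbor $i$ thus has this property with probability at least $m/4$. Conditionally on it, the four bonds at $j$ are all unoccupied with probability at least $e^{-4J}$. Therefore
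\begin{equation}
e^{-4J}m/4\leq A\leq m .
\end{equation}
Integrating the specific heat gives $D(J_c)-D(J)\leq\Delta^{1-\alpha+o(1)}$. In both cases $\beta<1-\alpha$, so Eq.~(\ref{U}) yields
\[
U_{ab}(J)-U_{ab}(J_c)=\Delta^{\beta+o(1)}>0 .
\]

\medskip\noindent\textbf{Result 2.} \emph{On the square lattice, $U_{ab}$ is reentrant if and only if $q\geq3$. For $q>4$ it jumps upward at the transition, by the amount in Eq.~(\ref{jump}).}

\section{Results: Cubic and Hypercubic Lattices at Large $q$}

For large $q$, both $U_{ab}^{\rm ord}$ and $U_{ab}^{\rm dis}$ are asymptotic to $q^{-2}$. To find the sign of their difference, we use a representation in which the leading terms cancel by symmetry.

\subsection{Reduction to a Finite Lattice}

Fix $d\geq2$ and a sufficiently large odd $L$. Take periodic boundary conditions on $V=L^d$ sites, set $J=J_c$, and let $\zeta=q^{-1/d}\to0$. Error constants may depend on $d$ and $L$. Let $Z_a$ be the weight of the configurations in which state $a$ holds a majority of the sites. Let $Z_0$ be the weight of those in which no state does.

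We use the following results of Pirogov-Sinai theory \cite{LMMRS,BKM,BCT}:
\begin{itemize}
\item[(i)] The transition is first order, and $e^{J_c}=\zeta^{-1}[1+O(\zeta)]$.
\item[(ii)] $Z_a/Z_0=1+O(q^{-5})$.
\item[(iii)] The bond-state densities within the two classes differ by $O(q^{-5})$ from those of the infinite ordered and disordered phases.
\end{itemize}
In these references the errors are $q^{-cL}$, and the classes are defined by the phase exterior to all contours. The two definitions agree within the stated error. Indeed, by the Peierls estimate, the external contours have total size at most a small multiple of $L$, except with probability $O(q^{-5})$. Then either one cluster holds a majority, or nearly all sites are isolated and a majority has negligible probability.

We also need the edge-isoperimetric inequality \cite{BL}. For a set $R$ of fewer than $V/2$ sites, the number of bonds leaving $R$ satisfies
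\begin{equation}\label{iso}
|\partial R|\geq\min\{2d|R|^{1-1/d},\,2L^{1/(d-1)}\}.
\end{equation}

\subsection{An Ising Model with a Plaquette Term}

Let $\Omega$ be the set of sites not in state $a$. Sum over the spins in $\Omega$ using the cluster representation with $q-1$ states. Since $\Omega$ contains $d|\Omega|-|\partial\Omega|/2$ bonds, its weight in the two classes is exactly
\begin{equation}\label{W}
e^{dVJ}\,y^{|\Omega|}\,x^{|\partial\Omega|}\,\Phi(\Omega),\qquad
\Phi(\Omega)=\langle(q-1)^{c(\omega)}\chi(\omega)\rangle ,
\end{equation}
where
\begin{equation}
t=\frac v{v+q-1},\quad x^2=\frac{1-t}{e^J},\quad y=\frac{q-1}{[(1-t)e^J]^d}.
\end{equation}
The average is over independent bond percolation $\omega$ of density $t$ inside $\Omega$, and $c(\omega)$ is the number of independent circuits. The factor $\chi(\omega)$ is the probability that coloring the clusters with the $q-1$ states produces no majority of the $V$ sites.

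By (i), $t\sim\zeta^{d-1}$, $x^2\sim\zeta$, and $y=1+O(\zeta)$. Let $\Box(\Omega)$ count the plaquettes in $\Omega$. We claim that
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(\Omega)=1+\epsilon\,\Box(\Omega)+O(\epsilon\zeta),\\
\epsilon=(q-2)t^4=\zeta^{3d-4}[1+O(\zeta)].
\end{gathered}
\end{equation}

To prove this, let $H$ be the union of the circuits of $\omega$. Then $c(\omega)=c(H)$, and a given $H$ has probability at most $t^{|H|}$. We may assume that every component of $H$ has fewer than $V/2$ sites, since otherwise $\chi=0$. A component with $n$ sites and $k$ bonds contributes a factor of at most
\[
t^kq^{k-n+1}=O(\zeta^{dn-k-d}).
\]
The integer $dn-k$ is at least half the boundary of the component's site set. For $n\geq6$, Eq.~(\ref{iso}) and $d\,6^{1-1/d}>4d-4$ give $dn-k\geq4d-3$, so the factor is $O(\epsilon\zeta)$. The only component with $n<6$ is a plaquette, whose factor is $O(\epsilon)$.

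Thus, up to $O(\epsilon\zeta)$, only empty $H$ and single plaquettes contribute. For these, $\chi$ may be replaced by one. Indeed, $\chi=1-O(q^{-V/4})$ unless $\omega$ has at least $V/10$ bonds, which has probability $O(t^{V/10})$. A given plaquette has probability $t^4[1+O(t)]$, and all other nonempty $H$ together have probability $O(t^6)$. This proves Eq.~(\ref{Phi}).

\subsection{The Jump of the Interface Density}

Write $\Omega=R$ in the ordered class and $\Omega=R^{\rm c}$ in the disordered class, so that $|R|<V/2$ in both. Define
\begin{equation}
I_k(y)=\sum_{|R|<V/2}|\partial R|^k\,y^{|R|}x^{|\partial R|},\qquad k=0,1,
\end{equation}
with $0^0=1$. By Eq.~(\ref{iso}), every $R$ with more than one site has $|\partial R|\geq2d+2$. Hence
\[
I_0=1+O(\zeta),\qquad I_1=2dVx^{2d}y\,[1+O(\zeta)].
\]
Near $y=1$, the $y$ derivatives of these error terms are also $O(\zeta)$.

Let $p=d(d-1)/2$ be the number of plaquettes per site. Omitting the common factor $e^{dVJ}$,
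\begin{equation}
\begin{aligned}
Z_a&=I_0(y)\,[1+O(\epsilon\zeta)],\\
Z_0&=y^VI_0(1/y)\,[1+pV\epsilon+O(\epsilon\zeta)].
\end{aligned}
\end{equation}
Statement (ii) therefore gives $\ln y=-p\epsilon+O(\epsilon\zeta)$.

A single site contains no plaquette, whereas removing it from the lattice destroys $4p$ plaquettes. The mean boundaries in the two classes are thus
\begin{equation}
\begin{aligned}
\langle|\partial\Omega|\rangle_a&=\frac{I_1(y)}{I_0(y)}\,[1+O(\epsilon\zeta)],\\
\langle|\partial\Omega|\rangle_0&=\frac{I_1(1/y)}{I_0(1/y)}\,[1-4p\epsilon+O(\epsilon\zeta)].
\end{aligned}
\end{equation}
Their ratio is $y^2[1+4p\epsilon+O(\epsilon\zeta)]=1+2p\epsilon+O(\epsilon\zeta)$. In each class, $\langle|\partial\Omega|\rangle=2dV(q-1)U_{ab}$. The error in (iii) is of relative order $q^{-3}$, which is smaller than $\epsilon\zeta$. We conclude:

\medskip\noindent\textbf{Result 3.} \emph{On $\mathbb Z^d$, $d\geq2$, as $q\to\infty$,}
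\begin{equation}\label{Zd}
\frac{U_{ab}^{\rm ord}}{U_{ab}^{\rm dis}}=1+d(d-1)\,q^{4/d-3}\,[1+O(q^{-1/d})].
\end{equation}
\emph{Hence $U_{ab}$ is reentrant for all sufficiently large $q$. On the cubic lattice, the relative jump is asymptotic to $6q^{-5/3}$.}
\medskip

For $d=2$, Eq.~(\ref{Zd}) reproduces Eq.~(\ref{twoq}), which was derived independently.

The calculation also identifies the mechanism. Without the plaquette term, Eq.~(\ref{W}) is an Ising model, whose two coexisting phases have equal interface densities. The plaquette term favors the background of states other than $a$. A site in state $a$ then costs more in the disordered phase than a minority site costs in the ordered phase, so the ordered phase has more interface.

\section{Results: Hierarchical Lattices}

\subsection{Density Recursion Relations}

Construct the lattice by repeatedly replacing each bond with two bundles in series, each consisting of $n\geq2$ parallel bonds. The Migdal-Kadanoff lattice in dimension $d$ has $n=2^{d-1}$, and Ref.~\cite{AB} treats $n=4$. Fix the two outermost spins in state $a$, and average the densities over all bonds and both orientations. Let $q\geq3$, and set
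\begin{equation}
\begin{gathered}
K=nJ,\qquad u=e^K,\\
Z_==u^2+q-1,\qquad Z_{\neq}=2u+q-2 .
\end{gathered}
\end{equation}
Denoting renormalized quantities by a prime, the coupling obeys $K'=n\psi(K)$, where $\psi=\ln(Z_=/Z_{\neq})$.

Let $E$ be the density of unlike pairs, and let $\mathbf x=(U_{aa}-U_{bb},\,U_{ab}-U_{bc})^{\rm T}$. Then
\begin{equation}\label{hU}
U_{ab}=\frac E{q(q-1)}+\frac{q-2}q\,x_2,\qquad m=x_1+(q-2)x_2 .
\end{equation}
Given the two end spins of a renormalized bond, a state of the middle spin has weight $u$ for each end it matches. The normalization is $Z_=$ for equal ends and $Z_{\neq}$ for unequal ends. Summing over the end spins block-diagonalizes the density recursion of Ref.~\cite{AB}:
\begin{gather}
E=\frac{q-1}{Z_=}+\mu E',\qquad\mu=\frac{u^2}{Z_=}-\frac u{Z_{\neq}},\label{hE}\\
\mathbf x=\mathbf M\mathbf x',\qquad
\mathbf M=\begin{pmatrix}\dfrac{u^2}{Z_=}&\dfrac{(q-2)u}{Z_{\neq}}\\[8pt]
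\dfrac1{2Z_=}&\dfrac{2u+q-4}{2Z_{\neq}}\end{pmatrix}.
\end{gather}
At the top of the hierarchy, $E=0$ and $\mathbf x=(1,0)^{\rm T}$.

All entries of $\mathbf M$ are positive. Multiplying on the left by $(1,q-2)$ shows that, for nonnegative $\mathbf x'$,
\begin{equation}\label{hm}
\rho_0m'\leq m\leq\Big(1-\frac q{2Z_=}\Big)m',\qquad\rho_0=1-\frac q{2Z_{\neq}} .
\end{equation}

\subsection{Eigenvalue Inequality and Reentrance}

Put $\bar v=u-1$ and $s=e^\psi-1=\bar v^2/(2\bar v+q)$. Differentiation gives
\begin{equation}\label{key}
\rho_0\,\frac K\psi\frac{d\psi}{dK}=\frac{(4\bar v+q)(\bar v+q)}{(2\bar v+q)^2}\;\frac{\Gamma(\bar v)}{\Gamma(s)}>1,
\end{equation}
where $\Gamma(\xi)=(1+1/\xi)\ln(1+\xi)$. Both fractions on the right exceed one, the second because $\Gamma$ is increasing and $s<\bar v$.

Since $\rho_0<1$, Eq.~(\ref{key}) shows that $\psi/K$ increases strictly, from zero to one. There is thus a unique positive fixed point $K_c$. Its thermal eigenvalue $\Lambda=dK'/dK$ exceeds $1/\rho_0$.

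The infinite-lattice densities exist. The successive approximations to $E$ increase. For $K\leq K_c$, Eq.~(\ref{hm}) gives $\mathbf x\to0$. For $K>K_c$, the coupling grows geometrically, so $1/Z_=$ and $1/Z_{\neq}$ are summable along the flow. Then $\mathbf x$ converges, because $\mathbf M$ contracts the norm $|x_1|+(q-2)|x_2|$ and moves $(1,0)^{\rm T}$ by only $O(1/Z_=)$. Moreover, $m\geq\prod\rho_0>0$, uniformly for $K$ bounded away from $K_c$.

Let $\rho$ be the largest eigenvalue of $\mathbf M(K_c)$, with positive left eigenvector $\mathbf l$. It exceeds the diagonal entry $u^2/Z_=$, and by Eq.~(\ref{hm}) it is at least $\rho_0$. We can therefore choose $\sigma,\sigma_1$ with
\begin{equation}
\max\{\mu(K_c),1/\Lambda\}<\sigma<\sigma_1<\rho .
\end{equation}
On a small enough interval around $K_c$, we then have
\[
\mu\leq\sigma,\qquad|K-K_c|\leq\sigma|K'-K_c|,\qquad\mathbf l\mathbf M\geq\sigma_1\mathbf l .
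\]

Suppose the flow from $K$ leaves this interval after $k$ steps. Equation (\ref{hE}) gives
\[
|E(K)-E(K_c)|\leq C|K-K_c|+\sigma|E(K')-E(K_c)| .
\]
Iterating, $|E(K)-E(K_c)|=O(k\sigma^k)$. In particular, $E$ is continuous at $K_c$.

For $K>K_c$, the order parameter at the exit point is bounded below. Hence $\mathbf l\cdot\mathbf x(K')\geq c\,\sigma_1^k$ for some $c>0$. The second row of $\mathbf M$ is positive, so also $x_2(K)\geq c_1\sigma_1^k$ with $c_1>0$. As $K\downarrow K_c$ we have $k\to\infty$, and $x_2$ dominates the change of $E$ in Eq.~(\ref{hU}).

\medskip\noindent\textbf{Result 4.} \emph{On each of these hierarchical lattices, $U_{ab}$ is reentrant for every $q\geq3$.}

\section{Clock Models and a Reentrance That Does Not Survive}

The three-state clock model is the three-state Potts model, so Results 2 and 4 apply to it.

The four-state clock model factorizes into two independent Ising models \cite{Suzuki}, with states $0,1,2,3$ corresponding to $(++),(+-),(--),(-+)$. Let $m_I$ and $e$ be the Ising magnetization and nearest-neighbor correlation. On $\mathbb Z^d$ the two ends of a bond are equivalent, so each ordered unlike Ising pair has probability $(1-e)/4$. In the phase favoring state 0,
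\begin{equation}
\begin{gathered}
U_{01}=(1+2m_I+e)(1-e)/16,\\
U_{02}=U_{13}=(1-e)^2/16 .
\end{gathered}
\end{equation}
On the square lattice, $m_I$ grows as $\Delta^{1/8}$ while $e$ changes by $O(\Delta|\ln\Delta|)$ \cite{Onsager,Yang}. Thus $U_{01}$ is reentrant.

By contrast, $U_{02}$ is monotone in every dimension, by Griffiths' inequality, and it never separates from $U_{13}$. The splitting and reentrance of this density reported in Ref.~\cite{AB} require a lattice on which the two ends of a bond are inequivalent, as they are on the hierarchical lattice.

\section{Conclusion}

We have completed the nearest-neighbor density calculation for the square-lattice Potts model at its first-order transition, for all $q>4$. The interface reentrance found numerically in Ref.~\cite{AB} holds for every $q\geq3$ on the square and hierarchical lattices, and for large $q$ on the cubic and hypercubic lattices.

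At a continuous transition, the rise occurs because the boundary of the infinite cluster grows faster than the density of unlike pairs falls. At the first-order transitions treated here, the rise that we prove is a discontinuity. We have not determined whether $U_{ab}$ continues to increase beyond that jump. The cubic lattice at small $q$ and the clock models with $q\geq5$ are not covered by our results.

\begin{thebibliography}{99}
\bibitem{AB} E. C. Artun and A. N. Berker, arXiv:2005.00474 (2020).
\bibitem{BO} A. N. Berker and S. Ostlund, J. Phys. C \textbf{12}, 4961 (1979).
\bibitem{Bax73} R. J. Baxter, J. Phys. C \textbf{6}, L445 (1973).
\bibitem{Bax82} R. J. Baxter, J. Phys. A \textbf{15}, 3329 (1982).
\bibitem{DA} L. D'Alimonte, arXiv:2612.13690 (2026).
\bibitem{Grimmett} G. Grimmett, \emph{The Random-Cluster Model} (Springer, Berlin, 2006).
\bibitem{BDC} V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields \textbf{153}, 511 (2012).
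\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, and V. Tassion, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54}, 1363 (2021).
\bibitem{RS} G. Ray and Y. Spinka, Commun. Math. Phys. \textbf{378}, 1977 (2020).
\bibitem{BKW} R. J. Baxter, S. B. Kelland, and F. Y. Wu, J. Phys. A \textbf{9}, 397 (1976).
\bibitem{GP} A. Glazman and R. Peled, Electron. J. Probab. \textbf{28} (2023); arXiv:1909.03436.
\bibitem{Forrester} P. J. Forrester, J. Phys. A \textbf{19}, L143 (1986).
\bibitem{JMN} M. Jimbo, T. Miwa, and A. Nakayashiki, J. Phys. A \textbf{26}, 2199 (1993).
\bibitem{DST} H. Duminil-Copin, V. Sidoravicius, and V. Tassion, Commun. Math. Phys. \textbf{349}, 47 (2017).
\bibitem{Pei} Y. R. Pei, arXiv:2612.12312 (2026).
\bibitem{Chen} H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu, and J. Xia, arXiv:2605.30030 (2026).
\bibitem{DM} H. Duminil-Copin and I. Manolescu, Forum Math. Pi \textbf{10}, e23 (2022).
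\bibitem{LMMRS} L. Laanait, A. Messager, S. Miracle-Sol\'e, J. Ruiz, and S. Shlosman, Commun. Math. Phys. \textbf{140}, 81 (1991).
\bibitem{BKM} C. Borgs, R. Koteck\'y, and S. Miracle-Sol\'e, J. Stat. Phys. \textbf{62}, 529 (1991).
\bibitem{BCT} C. Borgs, J. T. Chayes, and P. Tetali, Probab. Theory Relat. Fields \textbf{152}, 509 (2012).
\bibitem{BL} B. Bollob\'as and I. Leader, Combinatorica \textbf{11}, 299 (1991).
\bibitem{Suzuki} M. Suzuki, Prog. Theor. Phys. \textbf{37}, 770 (1967).
\bibitem{Onsager} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).
\bibitem{Yang} C. N. Yang, Phys. Rev. \textbf{85}, 808 (1952).
\end{thebibliography}

\end{document}
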